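\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newenvironment{proof}{\noindent{\bf Proof: }}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{A short proof of the Stein--Malliavin bounds\\
for invariant measures of diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kusuoka and Tudor bounded the distance between the law of a Malliavin
differentiable random variable and the invariant measure of a one-dimensional
diffusion, and characterized the case where the two coincide. We give a short
proof of these results. The separate estimates on the solution of Stein's
equation and the approximation arguments for each distance are replaced by one
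observation: three points, built from conditional means of the target law, lie
on a line. This gives a single explicit bound for all the distances. An example
shows that the Wasserstein bound needs an extra hypothesis on unbounded
intervals.
\end{abstract}

{\bf 2010 AMS Classification Numbers:} 60F05, 60H07, 60J60.

\section{Introduction}

Let $Y$ be a centered, Malliavin differentiable functional of a Gaussian
process. Nourdin and Peccati \cite{NP} proved that
\[
d(\mathcal L(Y),N(0,1))\le c\,\E\left|1-\langle DY,D(-L)^{-1}Y\rangle\right|
\]
when $d$ is the Kolmogorov, total variation, Fortet--Mourier or Wasserstein
distance. Kusuoka and Tudor \cite{KT} replaced the normal law by the invariant
measure $\mu$ of a diffusion with drift $b$ and squared diffusion coefficient
$a$. Their main result is the bound
\begin{equation}\label{main}
d(\mathcal L(Y),\mu)\le
C\,\E\left|\tfrac12a(Y)+\langle D(-L)^{-1}(b(Y)-\E b(Y)),DY\rangle\right|
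+C\,|\E b(Y)|.
\end{equation}
It is stated first for one test function $f$, with norms of the solution $g_f$
of Stein's equation in place of the constants (their Theorem 1), and then for
distances. It comes with a characterization of $\mu$ (their Theorem 2). The
argument uses an exponential formula for the density, an integration by parts,
two boundary analyses of $g_f$ (their Propositions 2 and 3), and an
approximation of the test functions for each distance.

Our purpose is to shorten this argument, and the idea is the following. Let
$X\sim\mu$ and fix $x$. Take the mean of the random point $(b(X),f(X))$ given
$X<x$, given $X>x$, and with no conditioning. These three means lie on a line.
The slope of the line is $g_f(x)$, and the height of $(b(x),f(x))$ above it is
$\frac12a(x)g_f'(x)$. Both quantities are therefore controlled by the
differences between $f(x)$ and two averages of $f$, whatever the metric.

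The gain should be located precisely. The inequality for one test function,
with the norms left unevaluated, already has a short proof in \cite{KT}. Ours is
the same integration by parts, which goes back to \cite{NP}, freed from the
density formula and the divergence operator; we claim no further saving in that
step. The simplification is in the rest of the proof of (\ref{main}), and in the
characterization. One claim of \cite{KT} cannot be kept: on unbounded intervals
the Wasserstein bound may fail. We give a counterexample and a corrected
statement.

There is a substantial literature on the function $g_f$. Eden and V\'{\i}quez
\cite{EV} improved the derivative estimate of \cite{KT}. D\"obler \cite{D1,D2}
found explicit bounds when $b$ is decreasing; in that case our bound on $g_f'$
for Lipschitz $f$ is his, in other notation. Representations of $g_f$ and of its
derivatives were developed by Ernst, Reinert and Swan \cite{ERS}, Ernst and Swan
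\cite{ES}, and Rapin and Swan \cite{RS}. Lemma \ref{line} below is a
representation of this kind, and its first formula is in substance that of
\cite{ERS}. We claim no priority for the formulas. What we add is their
three-line derivation and their use for all metrics at once, under the
hypotheses of \cite{KT}.

Section 2 recalls what we need from Malliavin calculus, and Section 3 contains
the whole proof. Sections 4 and 5 are complements: they treat the optimality of
the constant, some classical laws, and the counterexample.

\section{Preliminaries}

Let $W$ be an isonormal Gaussian process over a real separable Hilbert space
$H$, generating the underlying $\sigma$-field. Write $J_n$ for the projection
onto the $n$th Wiener chaos. For centered $V\in L^2(\Omega)$, set
$(-L)^{-1}V=\sum_{n\ge1}n^{-1}J_nV$. We use two facts about the Malliavin
derivative $D$ and its domain $\DD$ \cite[Section 1.2]{N}.
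\begin{description}
\item[(M1)] $U\in L^2(\Omega)$ belongs to $\DD$ if and only if
$\sum_n n\,\E[(J_nU)^2]<\infty$. For $U,V\in\DD$ one has
$\E\langle DU,DV\rangle=\sum_{n\ge1}n\,\E[J_nU\,J_nV]$.
\item[(M2)] If $Y\in\DD$ and $h\in C^1(\R)$ has a bounded derivative, then
$h(Y)\in\DD$ and $Dh(Y)=h'(Y)DY$.
\end{description}
The next lemma is the integration by parts formula of \cite{NP}, stated so that
discontinuous test functions need no separate treatment.

\begin{lemma}\label{ibp}
Let $Y\in\DD$ and $V\in L^2(\Omega)$. If $h$ is a primitive of a bounded Borel
function $\psi$ on $\R$, then
\[
\mathrm{Cov}(V,h(Y))=\E\left[\psi(Y)\langle D(-L)^{-1}(V-\E V),DY\rangle\right].
\]
\end{lemma}
\begin{proof}
For continuous $\psi$, (M2) and (M1) turn the right side into
$\sum_{n\ge1}\E[J_nV\,J_nh(Y)]$, which is the covariance. We may take $h(0)=0$,
so that $|h(Y)|\le\|\psi\|_\infty|Y|$. Both sides are then linear in $\psi$ and
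continuous under bounded pointwise convergence, and the monotone class theorem
concludes.
\end{proof}

\section{The general theory}

\subsection{The target measure and Stein's equation}

Let $S=(l,u)$ with $-\infty\le l<u\le\infty$. Let $\mu$ be a probability measure
on $S$ with finite mean, continuous positive density $p$ and distribution
function $F$, and let $X\sim\mu$. For a Borel function $f\in L^1(\mu)$ write
$m_f=\E f(X)$. Let $b\in L^1(\mu)$ be continuous, with $m_b=0$, positive on
$(l,k)$ and negative on $(k,u)$ for some $k\in S$. Put
\[
I(x)=\int_l^x b(y)p(y)\,dy,\qquad \tau=\frac a2=\frac Ip .
\]
The function $I$ is positive on $S$ and tends to $0$ at both ends. In \cite{KT}
it is also assumed that $p$ and $bp$ are bounded and that $\mu$ has finite
variance. Then $\mu$ is invariant for the diffusion with coefficients $a$ and
$b$ \cite{BSS}. Neither these assumptions nor the diffusion are used in this
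section.

For $f\in L^1(\mu)$ define
\begin{equation}\label{defg}
g_f(x)=\frac1{I(x)}\int_l^x(f(y)-m_f)p(y)\,dy .
\end{equation}
This is the function called $\tilde g_f$ in \cite{KT}. It is locally absolutely
continuous. Differentiating $Ig_f$ and dividing by $p$ gives Stein's equation
\begin{equation}\label{stein}
f=m_f+b\,g_f+\tau g_f'.
\end{equation}
As usual, $g_f'$ denotes the version of the derivative for which (\ref{stein})
holds at every point. It is the classical derivative wherever $f$ is continuous.
The norm $\|\cdot\|_\infty$ is the supremum over all of $S$.

\subsection{Stein's bound}

From now on $Y\in\DD$ takes its values in $S$, and $b(Y)\in L^2(\Omega)$. Set
\[
\beta=\E b(Y),\qquad G=\langle D(-L)^{-1}(b(Y)-\beta),DY\rangle,
\]
\[
\Delta=\tau(Y)+G,\qquad R=\tau(Y)+\E[G\,|\,Y].
\]
The variable $G$ is integrable. We have $\E|R|\le\E|\Delta|$, by Jensen's
inequality if $\tau(Y)$ is integrable, and because both sides are infinite
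otherwise. Every upper bound below in terms of $R$ thus also holds with
$\Delta$.

\begin{theorem}\label{t1}
Let $f\in L^1(\mu)$ be such that $g_f'$ is bounded and $f(Y)$ is integrable.
Then
\begin{equation}\label{identity}
\E f(Y)-\E f(X)=\E[g_f'(Y)R]+\beta\,\E g_f(Y).
\end{equation}
In particular,
\begin{equation}\label{bound}
|\E f(Y)-\E f(X)|\le\|g_f'\|_\infty\,\E|R|+\|g_f\|_\infty|\beta| .
\end{equation}
\end{theorem}
\begin{proof}
Since $g_f$ is Lipschitz, $g_f(Y)\in L^2(\Omega)$. Hence all the terms of
(\ref{stein}), evaluated at $Y$, are integrable. Lemma \ref{ibp}, with $V=b(Y)$
and $\psi=g_f'1_S$, gives
\[
\E f(Y)-m_f=\E[\tau(Y)g_f'(Y)]+\E[g_f'(Y)G]+\beta\,\E g_f(Y).
\]
Condition on $Y$ in the middle term.
\end{proof}

The integrability of $f(Y)$ is no restriction: it follows from (\ref{stein})
whenever the right side of (\ref{bound}) is finite. So (\ref{bound}) and its
version with $\Delta$ are the two inequalities of \cite[Theorem 1]{KT}.

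\subsection{From test functions to distances}

For $f\in L^1(\mu)$ and $x\in S$ put
\[
f_-(x)=\E[f(X)\,|\,X<x],\qquad f_+(x)=\E[f(X)\,|\,X>x].
\]
In particular $b_-=I/F>0$ and $b_+=-I/(1-F)<0$. Define the continuous function
\[
\theta=\frac{b-b_+}{b_--b_+},\qquad\mbox{so that}\qquad
b=\theta b_-+(1-\theta)b_+ .
\]

\begin{lemma}\label{line}
For every $f\in L^1(\mu)$,
\[
g_f=\frac{f_--f_+}{b_--b_+},\qquad
\tau g_f'=\theta(f-f_-)+(1-\theta)(f-f_+).
\]
\end{lemma}
\begin{proof}
Definition (\ref{defg}) reads $Ig_f=F(f_--m_f)=-(1-F)(f_+-m_f)$, that is,
\[
f_-=m_f+b_-g_f,\qquad f_+=m_f+b_+g_f .
\]
Subtracting gives the first formula. Averaging with weights $\theta$ and
$1-\theta$ gives $m_f+bg_f$, which equals $f-\tau g_f'$ by (\ref{stein}).
\end{proof}

Let $\rho$ be a Borel metric on $S$ that is at most a multiple of $1+|x-y|$.
Denote by $d_\rho(Y,\mu)$ the supremum of $|\E f(Y)-m_f|$ over Borel functions
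with $|f(x)-f(y)|\le\rho(x,y)$. Three choices cover the distances of \cite{KT}:
\begin{itemize}
\item $\rho=1_{\{x\ne y\}}$ gives the total variation distance, which dominates
the Kolmogorov distance;
\item $\rho=\min(|x-y|,2)$ gives a distance that dominates the Fortet--Mourier
distance;
\item $\rho=|x-y|$ gives the Wasserstein distance.
\end{itemize}
Let $\rho_-(x)$ and $\rho_+(x)$ be the means of $\rho(x,X)$ given $X<x$ and
given $X>x$, and set
\[
A=\frac{|\theta|\rho_-+|1-\theta|\rho_+}{\tau},\qquad
B=\frac{\rho_-+\rho_+}{b_--b_+}.
\]

\begin{theorem}\label{t2}
If $A$ and $B$ are bounded, then
\[
d_\rho(Y,\mu)\le\|A\|_\infty\,\E|R|+\|B\|_\infty|\beta| .
\]
\end{theorem}
\begin{proof}
A test function $f$ has at most linear growth and satisfies
$|f-f_\pm|\le\rho_\pm$. By Lemma \ref{line}, $|g_f'|\le A$ and $|g_f|\le B$.
Apply (\ref{bound}).
\end{proof}

It remains to check that $A$ and $B$ are bounded under the hypotheses of
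\cite{KT}, which are the following.
\begin{description}
\item[(H1)] $b$ is non-increasing near $l$ and near $u$.
\item[(H2)] At an infinite endpoint, $\liminf a>0$. At a finite endpoint $z$,
$b$ is Lipschitz near $z$ and $\liminf_{x\to z}a(x)/|x-z|>0$.
\end{description}

\begin{corollary}\label{cor}
Assume {\rm (H1)}. Then (\ref{main}) holds, even with $R$ in place of $\Delta$,
\begin{enumerate}
\item[(i)] for the total variation and Kolmogorov distances, if $\inf_Sa>0$;
\item[(ii)] for the Fortet--Mourier distance, if {\rm (H2)} holds;
\item[(iii)] for the Wasserstein distance, if {\rm (H2)} holds and $S$ is
bounded.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\rho=1_{\{x\ne y\}}$ in (i) and $\rho=\min(|x-y|,2)$ in (ii). Then
$\rho_\pm\le2$, so $A$ and $B$ are bounded on compact subsets of $S$. By (H1)
there is $c>0$ such that, near $u$,
\[
b_+\le b\le-c<0<b_- .
\]
There we have $b_--b_+\ge c$ and $0\le\theta\le1$, hence $B\le4/c$ and
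$A\le2/\tau$. This settles the endpoint $u$ in (i), and in (ii) when $u=\infty$.
If $u<\infty$ in (ii) and $b$ is $K$-Lipschitz near $u$, then $\rho_+\le u-x$
and $\theta\le K(u-x)/c$, so
\[
A(x)\le\Big(\frac{2K}c+1\Big)\frac{u-x}{\tau(x)} .
\]
This is bounded near $u$ by (H2). The endpoint $l$ is symmetric. Finally (iii)
follows from (ii), since on a bounded interval $|x-y|$ is at most a multiple of
$\min(|x-y|,2)$.
\end{proof}

\begin{remark}\rm
Condition (H1) is the hypothesis of \cite[Proposition 2]{KT}, which is where
$\|g_f\|_\infty$ is bounded. Condition (H2) is the hypothesis of
\cite[Proposition 3]{KT} without its monotonicity clauses. Three of those
clauses are printed as ``non-decreasing'', although the proposition is applied
to decreasing linear drifts. We need no monotonicity beyond (H1).
\end{remark}

\subsection{Characterization of the target law}

The following is \cite[Theorem 2]{KT}. It requires neither (H1) nor (H2).

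\begin{theorem}\label{t3}
$Y$ has law $\mu$ if and only if $\beta=0$ and $R=0$ almost surely.
\end{theorem}
\begin{proof}
Suppose $\beta=0$ and $R=0$. If $f\in C_c(S)$ and $m_f=0$, then (\ref{defg})
shows that $g_f\in C_c^1(S)$, so $\E f(Y)=0$ by (\ref{identity}). Fix
$f_0\in C_c(S)$ with $m_{f_0}=1$. Applying this to $f-m_ff_0$ gives
$\E f(Y)=m_f\,\E f_0(Y)$ for all $f\in C_c(S)$. The law of $Y$ is thus a
multiple of $\mu$, hence equal to $\mu$.

Conversely, let $h$ be a primitive of $\psi\in C_c(S)$ and put, as in \cite{KT},
\[
f_\psi=(Ih)'/p=\tau\psi+bh .
\]
Since $h$ is bounded, $Ih$ vanishes at both ends of $S$. So $m_{f_\psi}=0$ and
$g_{f_\psi}=h$, and (\ref{identity}) becomes
\begin{equation}\label{test}
\E f_\psi(Y)=\E[\psi(Y)R]+\beta\,\E h(Y).
\end{equation}
If $Y\sim\mu$, then $\beta$ and the left side vanish, so $\E[\psi(Y)R]=0$ for
all $\psi\in C_c(S)$. As $R$ is a function of $Y$, it is zero.
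\end{proof}

\section{Significance of the bound}

In this section $b(x)=m-x$, where $m=\E X$. Put
\[
e_-(x)=\E[x-X\,|\,X<x],\qquad e_+(x)=\E[X-x\,|\,X>x].
\]
Then $e_-=b_--b$, $e_+=b-b_+$ and $\theta=e_+/(e_-+e_+)\in(0,1)$. For the total
variation distance, $A=1/\tau$. For the Wasserstein distance, $B=1$ and
\begin{equation}\label{wass}
A=\frac{2e_-e_+}{\tau(e_-+e_+)},\qquad\mbox{so that}\qquad
\frac{\min(e_-,e_+)}\tau\le A\le\frac{2\min(e_-,e_+)}\tau .
\end{equation}
This is the function found in \cite{D1}. By Theorem \ref{t2}, the Wasserstein
bound holds on any interval, bounded or not, as soon as $\min(e_-,e_+)/\tau$ is
bounded.

\subsection{Optimality of the constant}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function. The next result shows that $\|A\|_\infty$ cannot be replaced by a
smaller constant. Its hypothesis only serves to produce elements of $\DD$.

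\begin{prop}\label{sharp}
Assume that $\mu$ has finite variance and that
\begin{equation}\label{sob}
\int_S\frac{\varphi(\Phi^{-1}(F(x)))^2}{p(x)}\,dx<\infty .
\end{equation}
For every $y\in S$ there is an $S$-valued $Y\in\DD$ with $\beta=0$, $\Delta=R$
and $0<\E|R|<\infty$, such that $d_\rho(Y,\mu)\ge A(y)\,\E|R|$ for every $\rho$.
\end{prop}
\begin{proof}
Let $\mu_-$ and $\mu_+$ be the laws of $X$ given $X<y$ and given $X>y$. With
$t=\frac12\min(F(y),1-F(y))$, set
\[
\nu=\mu+t\big(\delta_y-\theta(y)\mu_--(1-\theta(y))\mu_+\big).
\]
This probability measure consists of an atom of mass $t$ at $y$ and a density
$q$ with $p/2\le q\le p$. Let $F_\nu$ be its distribution function. Put
$T=F_\nu^{-1}\circ\Phi$ and $Y=T(Z)$, where $Z=W(v)$ and $\|v\|_H=1$. Then
$Y\sim\nu$, the function $T$ is locally Lipschitz, and
\[
\E[T'(Z)^2]=\int_S\frac{\varphi(\Phi^{-1}(F_\nu(x)))^2}{q(x)}\,dx .
\]
We have $F_\nu\le F$ on $(l,y)$ and $1-F_\nu\le1-F$ on $(y,u)$. Moreover
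$\varphi\circ\Phi^{-1}$ increases on $(0,\frac12)$ and is symmetric about
$\frac12$. So the integral is finite by (\ref{sob}), and $Y\in\DD$ with
$DY=T'(Z)v$. The variable $G$ is a function of $Z$ that vanishes on $\{Y=y\}$,
and outside this event $Z$ is a function of $Y$. Hence $\Delta=R$.

By Lemma \ref{line}, for every $f\in L^1(\mu)$,
\[
\E f(Y)-m_f=t\,\tau(y)g_f'(y).
\]
The choice $f=b$, for which $g_f=1$, gives $\beta=0$. The choice $f=f_\psi$ and
(\ref{test}) give $\E[\psi(Y)R]=t\tau(y)\psi(y)$ for all $\psi\in C_c(S)$. Thus
$R=\tau(y)1_{\{Y=y\}}$ and $\E|R|=t\tau(y)$. Finally, for $f=-\rho(y,\cdot)$,
Lemma \ref{line} gives $g_f'(y)=A(y)$, so $\E f(Y)-m_f=A(y)\,\E|R|$.
\end{proof}

For $\mu=N(0,1)$ we have $\tau=1$, and the integral in (\ref{sob}) equals $1$.
For centered $Y$ the total variation bound therefore holds with constant $1$,
instead of the constant $2$ quoted in \cite{KT}, and this constant is attained.

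\subsection{Classical distributions}

Formula (\ref{wass}) gives Wasserstein bounds for the laws considered in
\cite{KT}. We use $e_-\le x$ when $l=0$, $e_+\le1-x$ when $u=1$, and
$\min(e_-,e_+)\le1/\alpha$ for the Laplace law.
\begin{center}
\begin{tabular}{lll}
law & $\tau(x)$ & bound on $A$\\ \hline
Gamma with rate $\lambda$ & $x/\lambda$ & $2\lambda$\\
Beta$(\alpha,\gamma)$, including uniform & $x(1-x)/(\alpha+\gamma)$
  & $2(\alpha+\gamma)$\\
Pareto$(\alpha)$, $\alpha>1$ & $x(1+x)/(\alpha-1)$ & $2(\alpha-1)$\\
Laplace$(\alpha)$ & $(1+\alpha|x|)/\alpha^2$ & $2\alpha$
\end{tabular}
\end{center}
For the standard log-normal law, $\tau(x)/x=e^{1/2}\int_0^1x^se^{-s^2/2}\,ds$.
This tends to $0$ as $x\to0$, so (H2) fails, but Theorem \ref{t2} still applies.
For $x\ge1$ we have $\tau\ge x$, and so $A\le2$. For $x<1$, the log-concavity of
$F=\Phi\circ\log$ gives
\[
e_-(x)=\frac1{F(x)}\int_0^xF(s)\,ds\le\frac{F(x)}{p(x)}=\frac{\tau(x)}{b_-(x)},
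\]
and so $A\le2/b_-\le2/(e^{1/2}-1)$.

\section{Example}

In \cite{KT} the Wasserstein bound is asserted without assuming that $S$ is
bounded. However, the derivative estimate used there involves $\|f\|_\infty$,
which is not controlled for Lipschitz test functions. The later paper \cite{KT2}
restates the bounds without this distance. We show that some extra hypothesis is
necessary.

Take $S=\R$, $b(x)=-x$ and, with a normalizing constant $c$,
\[
p(x)=c\Big[(1+x^2)^{-2}+\sum_{n\ge2}\big(n^{-2}-\big||x|-n\big|\big)_+\Big].
\]
The $n$th term of the sum consists of two triangles, centered at $\pm n$, each
of height $n^{-2}$ and area $n^{-4}$. The density is even, continuous and
positive. For $x\ge1$ and integers $n\ge2$ we have, up to constant factors,
\[
1-F(x)\asymp x^{-3},\quad I(x)\asymp x^{-2},\quad
x^{-4}\lesssim p(x)\lesssim x^{-2},\quad p(n)\asymp n^{-2}.
\]
Hence $p$ and $bp$ are bounded, the variance is finite and $\inf_\R a>0$, so
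that (H1) and (H2) hold. Since $\varphi(\Phi^{-1}(s))=O(s^{9/10})$ as $s\to0$,
the integrand in (\ref{sob}) is $O(|x|^{-7/5})$ at infinity, and (\ref{sob})
holds too.

On the other hand,
\[
\tau(n)\asymp1,\qquad e_-(n)\ge n,\qquad
e_+(n)=\frac{\int_n^\infty(1-F(s))\,ds}{1-F(n)}\asymp n .
\]
By (\ref{wass}), $A(n)\to\infty$. Proposition \ref{sharp} with $y=n$ now gives
centered variables $Y_n\in\DD$ for which the ratio of the Wasserstein distance
to $\E|\Delta|$ tends to infinity. For this target, no constant $C$ makes
(\ref{main}) true in the Wasserstein distance.

\end{document}
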